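\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\operatorname{mc}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Maximal Cliques and Common Neighborhoods:\\ Beating the Quadratic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber proved in 1989 that an $n$-vertex graph with no induced four-cycle has $O(n^2)$ maximal cliques. We show that this bound is not tight, answering a question raised by Eschen, Ho\`ang, Spinrad, and Sritharan. More generally, if the common neighborhood of each non-adjacent pair has at most $k$ maximal cliques, then the graph has $O(kn^2\log\log\log n/\log\log n)$ maximal cliques, uniformly in $k$. For suitable $k$, this is best possible up to a polylogarithmic factor. The theorem improves, by unbounded factors, the classical $O(n^{2t})$ bound for graphs with no induced complement of a matching of size $t+1$, and the $3^{(c-1)/3}n^2$ bound of Fox, Roughgarden, Seshadhri, Wei, and Wein for $c$-closed graphs. For weakly $c$-closed graphs, we lower the exponent of $n$ from $2$ to $2-2^{1-c}$.
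\end{abstract}

\section{Introduction}

The maximal cliques of a graph can be listed in polynomial time per clique~\cite{TIAS}. A polynomial bound on their number therefore makes clique enumeration and the maximum clique problem tractable. Several of the most general bounds of this kind come from one argument. It encodes a maximal clique by a pair of non-adjacent vertices together with a maximal clique in their common neighborhood, at the cost of a factor $n^2$ for the pair.

Farber~\cite{Farber} obtained in this way an $O(n^2)$ bound for graphs with no induced four-cycle. Iterating the argument gives $O(n^{2t})$ for graphs with no induced complement of a matching of size $t+1$~\cite{BY,Alekseev,FHT,Prisner}. Fox, Roughgarden, Seshadhri, Wei, and Wein~\cite{FRSWW} used it to show that clique enumeration is fixed-parameter tractable in their distribution-free model of social networks.

Is the factor $n^2$ ever really needed? Eschen, Ho\`ang, Spinrad, and Sritharan~\cite{EHSS} pointed out that this was unknown even for Farber's bound, and to our knowledge the order of that bound has not been improved since 1989. We show that the argument always loses a factor that tends to infinity.

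\subsection{Our model: $k$-tame graphs}

We work with the hypothesis that the argument actually uses.

\begin{definition}[$k$-tame graph]
For $k\ge1$, a graph is \emph{$k$-tame} if the common neighborhood of any two distinct non-adjacent vertices induces a graph with at most $k$ maximal cliques.
\end{definition}

A graph is $1$-tame exactly when it has no induced four-cycle. The definition also covers the following model of triadic closure.

\begin{definition}[$c$-closed and weakly $c$-closed graphs~\cite{FRSWW}]\label{d:closed}
A graph is \emph{$c$-closed} if any two distinct non-adjacent vertices have fewer than $c$ common neighbors. It is \emph{weakly $c$-closed} if its vertices can be ordered so that, whenever $u<v$ are non-adjacent, fewer than $c$ of their common neighbors come after $u$.
\end{definition}

By the theorem of Moon and Moser~\cite{MM}, a graph on $m$ vertices has at most $3^{m/3}$ maximal cliques. Hence every $c$-closed graph is $3^{(c-1)/3}$-tame. Tameness is a much weaker condition than closure, since a non-adjacent pair in a $1$-tame graph can have linearly many common neighbors.

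\subsection{Our contributions}

Throughout, we write
\[
\varphi(n)=\frac{\ln\ln\ln n}{\ln\ln n}.
\]
Our main result is the following bound.

\begin{theorem}\label{intro:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $k\ge1$, every $k$-tame graph on at most $n$ vertices has at most $kn^2\varphi(n)$ maximal cliques.
\end{theorem}

The case $k=1$ answers the question about Farber's bound.

\begin{corollary}\label{intro:farber}
Every $n$-vertex graph with no induced four-cycle has $O(n^2\varphi(n))=o(n^2)$ maximal cliques.
\end{corollary}

Because $n_0$ does not depend on $k$, the theorem can be iterated. Let $K_{t\times2}$ denote the complete multipartite graph with $t$ parts of size two, that is, the complement of a matching of size $t$.

\begin{corollary}\label{intro:t}
For $n\ge n_0$ and $t\ge1$, every graph on at most $n$ vertices with no induced $K_{(t+1)\times2}$ has at most $n^{2t}\varphi(n)^t$ maximal cliques.
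\end{corollary}

So the classical $O(n^{2t})$ bound is not tight for any $t\ge1$. The same holds for the equivalent bound on maximal independent sets in graphs with no induced matching of size $t+1$.

For $c$-closed graphs, Fox et al.~\cite{FRSWW} proved the two upper bounds
\[
3^{(c-1)/3}n^2\qquad\text{and}\qquad 4^{(c+4)(c-1)/2}n^{2-2^{1-c}}.
\]
The second gives no gain over the first once $c$ exceeds about $\log_2\log_2 n$. Theorem~\ref{intro:main} gives a gain for every $c$.

\begin{corollary}\label{intro:closed}
For $n\ge n_0$ and $c\ge1$, every $c$-closed graph on $n$ vertices has at most $3^{(c-1)/3}n^2\varphi(n)$ maximal cliques.
\end{corollary}

The saving in Theorem~\ref{intro:main} grows slowly, but at this level of generality it cannot be more than polylogarithmic.

\begin{theorem}\label{intro:lb}
For infinitely many $n$, there are a number $k$ and a $k$-tame graph on $n$ vertices with $\Omega(kn^2/\log^3n)$ maximal cliques.
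\end{theorem}

We also treat weakly $c$-closed graphs, the version of the model that best fits the network data in~\cite{FRSWW}. That paper gives only the quadratic bound for them. Here we save a power of $n$.

\begin{theorem}\label{intro:weak}
Every weakly $c$-closed graph on $n$ vertices has at most $5^c\,c!\,n^{2-2^{1-c}}$ maximal cliques.
\end{theorem}

These results do not determine the exponent of $n$ for graphs with no induced four-cycle, or for $c$-closed graphs with fixed $c\ge3$, which is the problem posed in~\cite{FRSWW}. The examples in Theorem~\ref{intro:lb} have $k=n^{\Theta(\log n)}$, so they do not rule out a power saving when $k$ is constant.

The proof of Theorem~\ref{intro:main} has two parts. We first single out the \emph{essential} vertices of a maximal clique, and show that each of them gives a different encoding of the clique. Cliques with many essential vertices are thus counted many times by the classical argument. We then show that cliques with few essential vertices are rare.

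\subsection{Related work}

Eschen et al.~\cite{EHSS} proved that the maximum number of maximal cliques in a $2$-closed graph is $\Theta(n^{3/2})$. Their lower bound comes from projective planes and applies to graphs with no induced four-cycle as well. In particular, the exponent in Theorem~\ref{intro:weak} is tight for $c=2$. Later work on closed and weakly closed graphs includes the enumeration of near-cliques~\cite{BHJRS,KKS} and faster enumeration of maximal cliques~\cite{KN,Man}.

The closest precedents for our proof are arguments that pass to a neighborhood and lose a root at each step. One such argument gives the exponent $2-2^{1-c}$ in~\cite{FRSWW}. Loh, Tait, Timmons, and Zhou~\cite{LTTZ} count cliques in graphs with bounded clique number and no induced $K_{s,t}$. Constantinescu, Kahle, and Varbaro~\cite{CKV} show that a flag complex with no induced four-cycle and nontrivial top homology has size doubly exponential in its dimension. The clique counts in~\cite{FRSWW,LTTZ} rely on an upper bound for the size of common neighborhoods, which tame graphs do not have. We replace it with a set-pair argument in the style of Bollob\'as~\cite{Bol}.

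\subsection{Organization}

Section~\ref{sec:init} introduces essential vertices and proves a weighted form of the quadratic bound. Section~\ref{sec:imp} proves Theorem~\ref{intro:main} and its corollaries. Section~\ref{sec:lb} proves Theorem~\ref{intro:lb}, and Appendix~\ref{app:weak} proves Theorem~\ref{intro:weak}.

\subsection{Notation}

Graphs $G=(V,E)$ are finite and simple, and cliques are regarded as vertex sets. We write $N(v)$ for the neighborhood of $v$, $\omega(G)$ for the size of a largest clique, and $\mc(G)$ for the number of maximal cliques. The graph with no vertices has one maximal clique, the empty set. A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices.

\section{Initial Bound}\label{sec:init}

The results of this section hold in every graph. We begin by naming the encodings used in the classical argument.

\begin{definition}
A \emph{certificate} is a triple $(v,y,T)$, where $v$ and $y$ are distinct non-adjacent vertices and $T$ is a maximal clique of $G[N(v)\cap N(y)]$. Let $P(G)$ denote the number of certificates.
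\end{definition}

If $G$ is $k$-tame and has $m$ non-edges, then $P(G)\le 2km\le k|V|^2$.

\begin{definition}
Let $K$ be a maximal clique. The \emph{trace} of a vertex $y\notin K$ is the set $N(y)\cap K$. A trace is \emph{maximal} if no other trace on $K$ properly contains it. A vertex of $K$ is \emph{essential} if some maximal trace omits it. We write $\Ess(K)$ for the set of essential vertices of $K$.
\end{definition}

For example, add a hub adjacent to every vertex of a five-cycle. Each maximal clique is then a triangle whose essential vertices are the two on the cycle.

\begin{lemma}\label{lem:ess}
Let $K$ be a maximal clique. Every vertex outside $K$ has a non-neighbor in $\Ess(K)$. Consequently, $K$ is the only maximal clique that contains $\Ess(K)$.
\end{lemma}

\begin{proof}
The trace of $z\notin K$ lies in some maximal trace $T$. Since $K$ is a maximal clique, $T\ne K$. Any vertex of $K\sm T$ is essential and is not adjacent to $z$. It follows that every clique containing $\Ess(K)$ is a subset of $K$.
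\end{proof}

\begin{theorem}\label{thm:init}
For every graph $G$, we have $\sum_K|\Ess(K)|\le P(G)$, where the sum is over all maximal cliques.
\end{theorem}

\begin{proof}
Let $K$ be a maximal clique and let $v\in\Ess(K)$. Choose $y\notin K$ whose trace $T$ is maximal and omits $v$. A vertex outside $K$ that is adjacent to all of $T\cup\{v\}$ would have a trace properly containing $T$. No such vertex exists, so
\begin{equation}\label{eq:unique}
\text{every clique containing $T\cup\{v\}$ is a subset of $K$.}
\end{equation}

We check that $(v,y,T)$ is a certificate. The vertices $v$ and $y$ are distinct and non-adjacent, and $T$ is a clique in $N(v)\cap N(y)$. Suppose that $x\in N(v)\cap N(y)$ and that $T\cup\{x\}$ is a clique. Then $T\cup\{v,x\}$ is a clique, so $x\in K$ by~\eqref{eq:unique}. Hence $x\in N(y)\cap K=T$, as required.

By~\eqref{eq:unique}, this certificate determines $K$ as well as $v$. Thus distinct pairs $(K,v)$ receive distinct certificates.
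\end{proof}

If $G$ is not complete, then every maximal clique has an essential vertex by Lemma~\ref{lem:ess}. Therefore
\begin{equation}\label{eq:classical}
\mc(G)\le\max\{1,P(G)\},
\end{equation}
which recovers the quadratic bound for $k$-tame graphs.

\section{Improved Bound}\label{sec:imp}

By Theorem~\ref{thm:init}, at most $P(G)/(r+1)$ maximal cliques have more than $r$ essential vertices. The main work is to bound the remaining ones.

\begin{theorem}\label{thm:few}
Let $r\ge1$ and $q\ge2$ be integers, and let $G$ be any graph with
\[
|V|-\omega(G)\ge q^{(2r+1)^r}.
\]
Then at most $6P(G)/q$ maximal cliques of $G$ have at most $r$ essential vertices.
\end{theorem}

Fix $r$, and call a maximal clique \emph{light} if it has at most $r$ essential vertices. For a maximal clique $K$ and a set $S\subseteq K$, let
\[
\Out(K,S)=\{z\in V\sm K:\ z\text{ is adjacent to every vertex of }S\}.
\]
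Under the hypothesis of the theorem, this set is large when $S=\emptyset$. By Lemma~\ref{lem:ess}, it is empty when $S=\Ess(K)$. So for a light clique, its size must drop sharply at some point as essential vertices are added to $S$. The outside vertices present just before the drop let $K$ claim many certificates. The drop itself ensures that few other cliques claim the same ones.

We need two lemmas for the last assertion.

\begin{lemma}\label{lem:near}
Let $K$ be a maximal clique, let $R\subseteq K$, and suppose that $|\Out(K,R)|\le b$ for an integer $b$. Then at most $(b+1)^r$ light cliques contain $R$.
\end{lemma}

\begin{proof}
If $K'$ is a light clique containing $R$, then $K'\sm K\subseteq\Out(K,R)$. So $\Ess(K')\sm K$ is a subset of $\Out(K,R)$ with at most $r$ elements. There are at most $(b+1)^r$ such subsets, and it remains to show that each arises from at most one $K'$.

Suppose that $\Ess(K')\sm K=\Ess(K'')\sm K=B$. The set $\Ess(K')\cup\Ess(K'')$ consists of the clique $B$ and some vertices of the clique $K$. Each of the latter lies in $K'$ or in $K''$, and so is adjacent to all of $B$. Hence $\Ess(K')\cup\Ess(K'')$ is a clique. By Lemma~\ref{lem:ess}, a maximal clique containing it equals both $K'$ and $K''$.
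\end{proof}

The next lemma allows the set $R$ to vary inside a clique $Q$. Its conclusion does not depend on the size of $Q$, which is what lets us handle large common neighborhoods.

\begin{lemma}\label{lem:group}
Let $b\ge1$ be an integer, let $Q$ be a clique, and let $\cG$ be a family of light cliques. Suppose that each $K\in\cG$ has a subset $R_K\subseteq K\cap Q$ with
\[
|R_K|\le r\qquad\text{and}\qquad|\Out(K,R_K)|\le b.
\]
Then $|\cG|\le e\,(b+1)^{2r}$.
\end{lemma}

\begin{proof}
Let $K\in\cG$. Since $Q$ is a clique containing $R_K$, we have $Q\sm K\subseteq\Out(K,R_K)$. In particular, $|Q\sm K|\le b$.

Form a random set $W$ by keeping each vertex of $Q$ independently with probability $p=1/(b+1)$. Say that $W$ \emph{captures} $K$ if $R_K\subseteq W\subseteq K$. This happens with probability
\[
p^{|R_K|}(1-p)^{|Q\sm K|}\ \ge\ p^r(1-p)^b\ \ge\ \frac1{e\,(b+1)^r}.
\]
If $W$ captures $K$, then every member of $\cG$ captured by $W$ contains $W$, and hence contains $R_K$. By Lemma~\ref{lem:near}, no $W$ captures more than $(b+1)^r$ members of $\cG$. Taking expectations gives $|\cG|/(e(b+1)^r)\le(b+1)^r$.
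\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
For $0\le s\le r$, put $a_s=q^{(2r+1)^{r-s}}$. Thus $a_r=q$, and $a_s=a_{s+1}^{2r+1}$ for $s<r$. For a light clique $K$, define
\[
d_s(K)=\max\{|\Out(K,S)|:\ S\subseteq\Ess(K),\ |S|=s\},
\]
with $d_s(K)=0$ if $s>|\Ess(K)|$. The hypothesis gives $d_0(K)=|V\sm K|\ge a_0$, and Lemma~\ref{lem:ess} gives $d_r(K)=0$. So every light clique belongs to one of the families
\[
\cF_s=\{K\text{ light}:\ d_s(K)\ge a_s\text{ and }d_{s+1}(K)\le a_{s+1}-1\},\qquad 0\le s\le r-1.
\]
Fix $s$. For each $K\in\cF_s$, choose $S_K\subseteq\Ess(K)$ of size $s$ with $|\Out(K,S_K)|\ge a_s$.

\paragraph*{Each clique claims many certificates.}
Let $K\in\cF_s$ and $z\in\Out(K,S_K)$. By Lemma~\ref{lem:ess}, we can choose $w\in\Ess(K)$ that is not adjacent to $z$. Since $z$ is adjacent to all of $S_K$, we have $w\notin S_K$. So $S_K$ is a clique in $N(w)\cap N(z)$. Extend it to a maximal clique $T$ of $G[N(w)\cap N(z)]$, and say that $K$ \emph{claims} the certificate $(w,z,T)$. We make one such choice for each $z$. Then $K$ claims at least $a_s$ distinct certificates.

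\paragraph*{Each certificate is claimed by few cliques.}
Fix a certificate $(w,z,T)$, and let $\cG$ consist of the members of $\cF_s$ that claim it. The set $Q=T\cup\{w\}$ is a clique. For $K\in\cG$, put $R_K=S_K\cup\{w\}$. This is a subset of $Q\cap\Ess(K)$ of size $s+1\le r$, so
\[
|\Out(K,R_K)|\le d_{s+1}(K)\le a_{s+1}-1.
\]
Lemma~\ref{lem:group} with $b=a_{s+1}-1$ gives $|\cG|\le e\,a_{s+1}^{2r}$.

\medskip
Counting the claims in two ways, we obtain $|\cF_s|\,a_s\le e\,a_{s+1}^{2r}P(G)$. That is, $|\cF_s|\le e\,P(G)/a_{s+1}$. The numbers $a_1,\dots,a_r$ are distinct positive powers of $q$. The number of light cliques is therefore at most
\[
e\,P(G)\sum_{i\ge1}q^{-i}\le\frac{2e\,P(G)}q\le\frac{6P(G)}q.\qedhere
\]
\end{proof}

We now choose the parameters.

\begin{theorem}[restatement of Theorem~\ref{intro:main}]\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $k\ge1$, every $k$-tame graph $G$ on at most $n$ vertices satisfies $\mc(G)\le kn^2\varphi(n)$.
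\end{theorem}

\begin{proof}
Put $L=\ln\ln n$, $r=\lceil L/\ln L\rceil=\lceil1/\varphi(n)\rceil$, and $q=6r(r+1)$. We first check that, for large $n$,
\begin{equation}\label{eq:param}
q^{(2r+1)^r}\le\sqrt n.
\end{equation}
Taking logarithms twice, this says that $r\ln(2r+1)+\ln\ln q\le L-\ln2$. For large $L$ we have $2r+1\le3L/\ln L$, and so
\[
r\ln(2r+1)\le\Bigl(\frac L{\ln L}+1\Bigr)(\ln L-\ln\ln L+\ln3)\le L-\frac{L(\ln\ln L-\ln3)}{\ln L}+\ln L.
\]
Since $\ln\ln q=O(\ln\ln L)$, inequality~\eqref{eq:param} follows. Choose $n_0$ so that, for all $n\ge n_0$, both~\eqref{eq:param} and $2n^{3/2}\le n^2\varphi(n)$ hold. This choice does not involve $k$.

\paragraph*{Case 1: \normalfont $|V|-\omega(G)<\sqrt n$.}
Every non-edge has an endpoint outside a fixed maximum clique, so there are at most $n^{3/2}$ non-edges. Hence $P(G)\le2kn^{3/2}$, and~\eqref{eq:classical} gives $\mc(G)\le2kn^{3/2}\le kn^2\varphi(n)$.

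\paragraph*{Case 2: \normalfont $|V|-\omega(G)\ge\sqrt n$.}
By~\eqref{eq:param}, Theorem~\ref{thm:few} applies and bounds the number of light cliques. Theorem~\ref{thm:init} bounds the number of all other maximal cliques. Together they give
\[
\mc(G)\le\frac{6P(G)}q+\frac{P(G)}{r+1}=\frac{P(G)}r\le kn^2\varphi(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{intro:farber}, \ref{intro:t}, and~\ref{intro:closed}]
For the first and the last, take $k=1$ and $k=3^{(c-1)/3}$, respectively.

For Corollary~\ref{intro:t}, fix $n\ge n_0$ and use induction on $t$, starting at $t=0$. A graph with no induced $K_{1\times2}$ is complete and has one maximal clique. Now let $t\ge1$, and suppose that $G$ has no induced $K_{(t+1)\times2}$. The common neighborhood of a non-edge of $G$ has no induced $K_{t\times2}$. By induction, $G$ is $(n^2\varphi(n))^{t-1}$-tame, and Theorem~\ref{thm:main} completes the step.
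\end{proof}

\section{Lower bound}\label{sec:lb}

\begin{theorem}[restatement of Theorem~\ref{intro:lb}]\label{thm:lb}
Let $d\ge4$ be even and let $n=2^{d-1}$. For some $k$, there is a $k$-tame graph on $n$ vertices with at least $kn^2/(8d^3)$ maximal cliques.
\end{theorem}

\paragraph*{Construction.}
We use a standard orthogonality graph. The vertices of $G$ are the vectors of odd weight in $\mathbb F_2^d$, and $x$ is adjacent to $y$ when $x\cdot y=0$. Thus the cliques are the orthonormal sets. Write $\one$ for the all-ones vector, so that $x\cdot x=x\cdot\one$ for every $x\in\mathbb F_2^d$. Let $k$ be the largest number of maximal cliques in the common neighborhood of a non-edge. Then $G$ is $k$-tame.

The next two claims count the maximal cliques of each size. Put
\[
\sigma(d,j)=\sum_{i=0}^{j-2}(d-1-i).
\]

\begin{claim}\label{cl:many}
For each even $j$ with $2\le j\le d$, the graph $G$ has at least $2^{\sigma(d,j)}/(4\,j!)$ maximal cliques of size $j$.
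\end{claim}

\begin{proof}
We choose orthonormal vectors $x_1,\dots,x_{j-1}$ in turn, keeping $u_i=\one+x_1+\dots+x_i$ nonzero. Suppose that $x_1,\dots,x_i$ have been chosen, where $0\le i\le j-2$. Their orthogonal complement $U$ has dimension $d-i$ and contains $u_i$, and the dot product is nondegenerate on $U$. For $x\in U$, we have $x\cdot x=x\cdot u_i$. Since $u_i\ne0$, exactly $2^{d-1-i}$ vectors of $U$ have odd weight. Any of them other than $u_i$ can serve as $x_{i+1}$.

Finally, put $x_j=u_{j-1}$. This vector is orthogonal to the earlier ones, and has odd weight because $d$ and $j$ are even. The resulting clique has sum $\one$. Every vector orthogonal to it therefore has even weight, so the clique is maximal.

The number of sequences produced is at least
\[
\prod_{i=0}^{j-2}(2^{d-1-i}-1)\ \ge\ 2^{\sigma(d,j)}\prod_{\ell\ge1}(1-2^{-\ell})\ \ge\ \frac{2^{\sigma(d,j)}}4,
\]
and each clique arises from at most $j!$ of them.
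\end{proof}

\begin{claim}\label{cl:few}
Let $x,y$ be distinct non-adjacent vertices. Every maximal clique of $G[N(x)\cap N(y)]$ has odd size $j\le d-3$. For each such $j$, there are at most $2\cdot2^{\sigma(d-2,j)}/j!$ of them.
\end{claim}

\begin{proof}
The common neighborhood consists of the odd-weight vectors in $W=\langle x,y\rangle^\perp$, a subspace of dimension $d-2$. Let $\{t_1,\dots,t_j\}$ be a maximal clique in it. By maximality, every vector orthogonal to $x,y,t_1,\dots,t_j$ is orthogonal to $\one$. So we can write
\[
\one=\alpha x+\beta y+\sum_i\gamma_it_i.
\]
Taking the dot product with $t_i$ gives $\gamma_i=1$, and taking it with $x$ gives $\alpha+\beta=1$. Hence
\begin{equation}\label{eq:sum}
t_1+\dots+t_j\in\{\one+x,\ \one+y\}.
\end{equation}
Both vectors on the right have odd weight, so $j$ is odd. The $t_i$ are linearly independent vectors of $W$, so $j\le d-2$. By parity, $j\le d-3$.

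Given $t_1,\dots,t_i$, the vector $t_{i+1}$ lies in a subspace of dimension $d-2-i$. At most $2^{d-3-i}$ vectors of that subspace have odd weight. We use this bound for $0\le i\le j-2$. By~\eqref{eq:sum}, there are then at most two choices for $t_j$. Dividing by the $j!$ orderings proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Choose a non-edge whose common neighborhood has $k$ maximal cliques, and let $k_j$ of these have size $j$. For odd $j\le d-3$, we have
\[
\sigma(d,j+3)=(2d-3)+\sigma(d-2,j)+(d-2-j)\ge 2d-2+\sigma(d-2,j).
\]
Also $(j+3)!\le d^3j!$ and $2^{2d-2}=n^2$. By Claims~\ref{cl:many} and~\ref{cl:few}, the number of maximal cliques of $G$ of size $j+3$ is at least
\[
\frac{n^2\,2^{\sigma(d-2,j)}}{4d^3j!}\ge\frac{n^2k_j}{8d^3}.
\]
Summing over $j$ gives the theorem.
\end{proof}

\section{Open problems and future directions}

\paragraph*{Direct improvement of our results}
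\begin{itemize}
\item Is there an $\varepsilon>0$ such that graphs with no induced four-cycle have $O(n^{2-\varepsilon})$ maximal cliques? By Theorem~\ref{intro:lb}, a proof would have to use the fact that $k$ is small.
\item Close the gap between Theorems~\ref{intro:main} and~\ref{intro:lb}. In particular, can $\varphi(n)$ be replaced by a negative power of $\log n$?
\end{itemize}

\paragraph*{Further exploration of closed graphs}
\begin{itemize}
\item Does the maximum number of maximal cliques have the same exponent for $c$-closed and weakly $c$-closed graphs, for every fixed $c$?
\item Does Corollary~\ref{intro:closed} hold for weakly $c$-closed graphs, uniformly in $c$? These graphs need not be $k$-tame for any $k$ depending only on $c$.
\end{itemize}

\appendix
\section{Appendix: Weakly $c$-closed graphs}\label{app:weak}

We prove Theorem~\ref{intro:weak} in a stronger form, with the size of the graph measured by its number of non-edges. We allow $c=0$ in Definition~\ref{d:closed}, so that the weakly $0$-closed graphs are the complete graphs.

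\begin{theorem}[strengthening of Theorem~\ref{intro:weak}]\label{thm:weak}
For every integer $c\ge0$, a weakly $c$-closed graph with $m$ non-edges has at most $5^c\,c!\,(m+1)^{1-2^{-c}}$ maximal cliques.
\end{theorem}

Theorem~\ref{intro:weak} follows because $m+1\le n^2$. As in~\cite{FRSWW}, we pass to neighborhoods in order to lower $c$ by one. To respect the ordering, we always take the neighborhood of the last vertex of a clique. The following lemma shows that few vertices occur in this role.

\begin{lemma}\label{lem:last}
Let $c\ge1$, and let $G$ be a weakly $c$-closed graph with $m$ non-edges, ordered as in Definition~\ref{d:closed}. Let $Z$ be the set of vertices that come last in some maximal clique. Then
\[
|Z|\le2cm+1\qquad\text{and}\qquad|Z|\le3c^2\sqrt{m+1}.
\]
\end{lemma}

\begin{proof}
Take a maximal family of disjoint non-edges $u_1v_1,\dots,u_\nu v_\nu$, labeled so that $u_i<v_i$ and $u_1<\dots<u_\nu$. The $2(\nu-i)$ endpoints of the pairs with index greater than $i$ all come after $u_i$. At most $c-1$ of them are adjacent to both $u_i$ and $v_i$, and each of the others forms a non-edge with $u_i$ or $v_i$. Counting also the pair $u_iv_i$ itself, we get
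\[
m\ge\sum_{i=1}^{\nu}\bigl(1+2(\nu-i)-(c-1)\bigr)=\nu(\nu-c+1).
\]
Hence $\nu\le\sqrt m+c-1$. Clearly $\nu\le m$ as well.

Let $R$ be the set of the $2\nu$ endpoints. Then $Q=V\sm R$ is a clique. For each $u\in R$ that has a non-neighbor in $Q$, fix one such non-neighbor $y(u)$.

Suppose that $v\in Q$ comes last in a maximal clique $K$. If $Q\subseteq K$, then $v$ is the last vertex of $Q$. Otherwise some vertex of $Q\sm K$ has a non-neighbor $u\in K$, and necessarily $u\in R$. Then $v$ is a common neighbor of $u$ and $y(u)$. It comes after $u$, and so after the earlier of these two vertices. For each $u$, there are at most $c-1$ such vertices $v$. Therefore
\[
|Z|\le|R|+1+(c-1)|R|=2c\nu+1.
\]
The first bound follows from $\nu\le m$. The second follows from
\[
2c(\sqrt m+c-1)+1\le(2c^2+1)\sqrt{m+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We use induction on $c$. The bound holds when $c=0$, and also when $G$ has no vertices. So let $c\ge1$, let $G$ have at least one vertex, and let $Z$ be as in Lemma~\ref{lem:last}.

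For $v\in Z$, let $G_v$ be the graph induced by the neighbors of $v$ that come before $v$, and let $m_v$ be its number of non-edges. If $v$ comes last in a maximal clique $K$, then $K\sm\{v\}$ is a maximal clique of $G_v$. Hence $\mc(G)\le\sum_{v\in Z}\mc(G_v)$.

The vertex $v$ is a later common neighbor of the endpoints of every non-edge of $G_v$. This has two consequences. First, $G_v$ is weakly $(c-1)$-closed in the inherited ordering. Second, each non-edge of $G$ lies in at most $c-1$ of the graphs $G_v$. By Lemma~\ref{lem:last},
\[
\sum_{v\in Z}(m_v+1)\le(c-1)m+|Z|\le3c(m+1).
\]
Put $\beta=1-2^{1-c}\in[0,1)$. Concavity of $x\mapsto x^\beta$ and Lemma~\ref{lem:last} give
\begin{align*}
\sum_{v\in Z}(m_v+1)^\beta
&\le|Z|^{1-\beta}\bigl(3c(m+1)\bigr)^\beta\\
&\le\bigl(3c^2\sqrt{m+1}\bigr)^{1-\beta}\bigl(3c(m+1)\bigr)^\beta
=3c\cdot c^{1-\beta}(m+1)^{1-2^{-c}}.
\end{align*}
Since $c^{1-\beta}=c^{2^{1-c}}\le\sqrt2$ for every positive integer $c$, this is at most $5c\,(m+1)^{1-2^{-c}}$. The inductive hypothesis now yields
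\[
\mc(G)\le5^{c-1}(c-1)!\sum_{v\in Z}(m_v+1)^\beta\le5^c\,c!\,(m+1)^{1-2^{-c}}.\qedhere
\]
\end{proof}

\end{document}
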